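\documentclass[aps,twocolumn,a4paper,10pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{\large \bf A sharp bound on the radion mass in backreacted warped geometry models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The backreaction of a Goldberger-Wise field can raise the radion mass $m_r$ to the order of the mass $m_1$ of the first Kaluza-Klein graviton. The best general bound known is $m_r^2\le\frac43m_1^2$, and the stronger inequality $m_r<m_1$ has been derived for an exponential superpotential. We prove that $m_r<m_1$ in every five dimensional Einstein-scalar model with two flat branes, provided one brane has non-negative tension. The number of bulk scalars, the bulk and brane potentials and the size of the backreaction are arbitrary, and the constant is optimal. The condition on the tension cannot be dropped: with two negative tension branes we construct stable models in which the radion is heavier than the graviton. For arbitrary tensions we prove $m_r<\frac98m_1$, which is within three per cent of the optimal constant.
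\end{abstract}
\maketitle

\section*{Introduction}
The Randall-Sundrum (RS) model \cite{RS1} traces the hierarchy between the Planck and electroweak scales to the warping of a fifth dimension bounded by two branes. This requires a fixed brane separation, which Goldberger and Wise (GW) obtained from a bulk scalar field \cite{GW1,GW2}. The fluctuation of the separation, the radion, then becomes massive. For weak backreaction it is much lighter than the Kaluza-Klein (KK) gravitons.

For strong backreaction no small parameter separates the two masses, and the spectrum has mostly been studied one potential at a time. This leaves two questions:
\begin{itemize}
\item Can any choice of stabilising fields and potentials make the radion heavier than the first KK graviton?
\item If so, what must the geometry look like, and how large can the mass ratio be?
\end{itemize}
We show that the radion is strictly lighter whenever one brane has non-negative tension, as the Planck brane of the RS model does. If both tensions are negative the order can be reversed, and the supremum of $m_r/m_1$ lies between $\sqrt{6/5}\simeq1.095$ and $9/8=1.125$. No expansion in the backreaction is used.

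\section*{Brief description of known results on the radion mass}
Exact backreacted solutions were constructed in \cite{DFGK}, and their scalar fluctuations were analysed in \cite{TM,CGK}. Stability criteria for general potentials were given in \cite{LS}. The exact normalisation of the modes was found in \cite{KMP}, which also followed the radion mass numerically to large backreaction.

Das, Paul and SenGupta \cite{DPS} applied the GW effective potential method to the quartic model of \cite{DFGK,CGK}. There the scalar falls as $\Phi_Pe^{-uy}$ with the proper distance $y$, and $k$ is the curvature scale. They obtained a stabilisation condition, the radion couplings, and a formula for the radion mass derived for small $\kappa^2\Phi_P^2u/6k$.

Mirbabayi and Villadoro \cite{MV} gave numerical evidence that the high energy behaviour of KK graviton scattering requires a scalar with
\begin{equation}
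m_r^2\le\tfrac43\,m_1^2 .\label{fourthirds}
\end{equation}
Bertucci, Bonifacio and Hinterbichler proved this bound from sum rules \cite{BBH}. It is not restricted to five dimensions. Da Rold, Meg\'ias, Quir\'os and Salas \cite{DMQS} then examined two families of five dimensional models with one scalar. For an exponential superpotential they proved $m_r<m_1$ and showed that the ratio approaches one near the linear dilaton model. For power-like superpotentials they found the same inequality numerically. Theirs is the closest earlier result to ours.

The paper is arranged as follows. Section \ref{model} defines the models. Section \ref{mass} gives a variational bound on the radion mass that involves only the warp factor, and section \ref{graviton} builds trial functions from the graviton profile. The two bounds are proved in sections \ref{main} and \ref{general}. Section \ref{sharp} examines their sharpness and section \ref{soft} treats soft walls.

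\section{Backreacted warped geometry model}\label{model}
We take any finite number of scalars $\Phi=(\Phi^1,\dots,\Phi^N)$ on the orbifold $S^1/Z_2$, with action
\begin{align}
S={}&\int d^5x\sqrt{-G}\Big[\frac{R}{2\kappa^2}-\frac12|\partial\Phi|^2-V(\Phi)\Big]\nonumber\\
&-\sum_{i=hid,vis}\int d^4x\sqrt{-g_i}\,\lambda_i(\Phi).\label{action}
\end{align}
The potentials $V$ and $\lambda_i$ are arbitrary smooth functions. We rescale the fields and potentials so that $\kappa^2=3$. In conformal coordinates the background is
\begin{equation}
ds^2=a^2(z)\,(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad a=e^{-A},
\end{equation}
with mostly plus signature. The functions $A$ and $\Phi$ are smooth on $0\le z\le L$. A prime denotes $d/dz$, and we put $H=A'$ and $\epsilon=|\Phi'|^2$. The field equations are
\begin{gather}
H'+H^2=\epsilon,\qquad a^2V=\tfrac12\epsilon-2H^2,\label{bg1}\\
\Phi''-3H\Phi'=a^2\,\partial V .\label{bg2}
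\end{gather}
On the branes
\begin{equation}
H=\pm\tfrac12a\lambda_i,\qquad \Phi'=\pm\tfrac12a\,\partial\lambda_i ,\label{junction}
\end{equation}
with the upper sign at $z=0$ and the lower sign at $z=L$. By the tension of a brane we mean the value of $\lambda_i$ on the background. Since $(H/a)'=\epsilon/a\ge0$, at least one tension is non-negative exactly when the warp factor is monotonic.

We shall need the vector and the symmetric matrix
\begin{equation}
\omega=\Phi''+H\Phi',\qquad \mathcal M=a^2\partial^2V+4\,\Phi'\Phi'^{T}.
\end{equation}
Eqn.~(\ref{bg2}) gives $\omega=a^2\partial V+4H\Phi'$. Differentiating this and using eqn.~(\ref{bg1}), we find
\begin{equation}
\omega'-2H\omega=\mathcal M\Phi' .\label{omega}
\end{equation}

\section{Radion mass}\label{mass}
The spin-0 fluctuations are $\Phi\to\Phi+\varphi$ together with
\begin{equation}
ds^2=a^2\big[(1-2F)\eta_{\mu\nu}dx^\mu dx^\nu+(1+4F)dz^2\big].
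\end{equation}
Their linearised equations are given in \cite{CGK} for one field and in eqns.~(5.2)--(5.4) of \cite{AG} for $N$ fields. Write $X=(F,\varphi)$ and $\Pi=\varphi'-2F\Phi'$. For a mode of mass $m$, the equations become
\begin{align}
CX&\equiv F'-2HF-\Phi'\cdot\varphi=0,\label{constraint}\\
m^2F&=\omega\cdot\varphi-\Phi'\cdot\Pi,\label{eqF}\\
m^2\varphi&=-\Pi'+3H\Pi+\mathcal M\varphi+2F\omega,\label{eqphi}
\end{align}
where the constraint has been used to simplify the last two. The boundary conditions are
\begin{equation}
\Pi=\pm\tfrac12a\,(\partial^2\lambda_i)\,\varphi .\label{bc}
\end{equation}
For a stiff brane potential eqn.~(\ref{bc}) is replaced by $\varphi=0$. The radion is the lowest mode, and the modulus is stabilised when $m_r^2>0$.

Define the quadratic forms
\begin{align}
\mathcal N[X]={}&\int_0^L a^3\big(2F^2+|\varphi|^2\big)dz,\label{N}\\
\mathcal V[X]={}&\int_0^L a^3\big(|\Pi|^2+4F\omega\cdot\varphi+\varphi\cdot\mathcal M\varphi\big)dz\nonumber\\
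&+\tfrac12\sum_i a^4\,\varphi\cdot(\partial^2\lambda_i)\varphi .\label{V}
\end{align}
For one field $\mathcal N$ is the norm of \cite{KMP}. On a stiff brane we require $\varphi=0$ and omit the brane term. Let $\mathcal LX$ denote the right hand sides of eqns.~(\ref{eqF}) and (\ref{eqphi}). If $X$ obeys the boundary conditions, an integration by parts gives $\mathcal N(\tilde X,\mathcal LX)=\mathcal V(\tilde X,X)$ for the associated bilinear forms. Every mode therefore has $m^2=\mathcal V/\mathcal N$.

Conversely, minimise $\mathcal V/\mathcal N$ over all $X$ in the Sobolev space $W^{1,2}$ with $CX=0$. On this subspace $\mathcal V+c\,\mathcal N$ is equivalent to the squared Sobolev norm for large $c$. The interval is compact, so a minimiser $X$ exists. Call the minimum $m^2$. The map $C$ is onto $L^2$, so there is a Lagrange multiplier $\sigma\in L^2$ with
\begin{equation}
\mathcal V(\tilde X,X)-m^2\mathcal N(\tilde X,X)=\int_0^L\sigma\,C\tilde X\,dz
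\end{equation}
for unconstrained $\tilde X$. Together with $CX=0$ this is a regular linear first order system for $(F,\sigma,\varphi,\Pi)$. Hence $X$ is smooth, and varying $\tilde\varphi$ on the branes gives eqn.~(\ref{bc}).

Setting $Z=(\mathcal L-m^2)X$, we obtain $\mathcal N(\tilde X,Z)=\int\sigma\,C\tilde X\,dz$. This relation contains no derivative of $\tilde\varphi$, so it holds for all boundary values of $\tilde\varphi$, even on a stiff brane. Direct substitution and eqn.~(\ref{omega}) give
\begin{equation}
C\mathcal LX=\varphi\cdot(\omega'-2H\omega-\mathcal M\Phi')=0 .
\end{equation}
Thus $CZ=0$, and the choice $\tilde X=Z$ shows that $Z=0$. The minimiser is a physical mode, and
\begin{equation}
m_r^2=\min_{CX=0}\ \mathcal V[X]/\mathcal N[X].\label{rayleigh}
\end{equation}

We now choose $X$ so that all the potentials drop out. Let $\zeta$ and $\eta$ be Lipschitz functions with $\zeta'=H\eta$. For a number $\mu>0$ define
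\begin{equation}
J=\int_0^La^3\big(\epsilon\eta^2-2\mu\zeta\eta+2\mu\zeta^2\big)dz .\label{J}
\end{equation}
Add to $\zeta$ the constant that minimises $J$. This does not increase $J$, and it makes $\int_0^La^3(2\zeta-\eta)dz=0$. The function
\begin{equation}
\xi(z)=a^{-3}\int_0^za^3(2\zeta-\eta)\,dz
\end{equation}
then vanishes on both branes and obeys $\xi'=3H\xi+2\zeta-\eta$. Take
\begin{equation}
F=\zeta+H\xi,\qquad\varphi=\xi\,\Phi' .
\end{equation}
Up to a background factor, $\zeta$ is the Mukhanov-Sasaki variable of \cite{LS,KMP}. Eqn.~(\ref{bg1}) gives $F'-2HF=\epsilon\xi$, so $CX=0$. Also $\Pi=\xi\omega-\eta\Phi'$. With eqn.~(\ref{omega}), the integrands of $\mathcal V$ and $\mathcal N$ become, respectively,
\begin{gather*}
a^3\epsilon\eta^2+\big(a^3\xi^2\,\omega\cdot\Phi'\big)',\\
2a^3\zeta(\eta-\zeta)+\big(a^3\xi(2\zeta+H\xi)\big)'.
\end{gather*}
All boundary terms vanish with $\xi$, so $\mathcal V-\mu\mathcal N=J$. From eqn.~(\ref{rayleigh}) we conclude that
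\begin{equation}
\zeta'=H\eta\ \text{ and }\ J<0\quad\Longrightarrow\quad m_r^2<\mu .\label{criterion}
\end{equation}
We have not divided by $H$ or $\Phi'$, so either may have zeros.

\section{Relation between radion and Kaluza-Klein graviton}\label{graviton}
The profile of the first massive graviton satisfies \cite{DFGK,AG}
\begin{equation}
\psi''-3H\psi'+m_1^2\psi=0,\qquad\psi'(0)=\psi'(L)=0 .
\end{equation}
The substitution $\chi=a^3\psi'$ maps the massive modes one to one onto the eigenfunctions of
\begin{equation}
-(a^{-3}\chi')'=m^2a^{-3}\chi,\qquad\chi(0)=\chi(L)=0 .\label{chi}
\end{equation}
The lowest of these has no interior zero. Hence $t=m_1^2\psi/\psi'$ is smooth for $0<z<L$, and
\begin{equation}
t'=m_1^2+t^2-3Ht .\label{riccati}
\end{equation}
Near the branes $t\simeq-1/z$ and $t\simeq1/(L-z)$. So $t$ runs from $-\infty$ to $+\infty$, though not necessarily monotonically.

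Let $n(t)$ and $p(t)$ be continuous and piecewise smooth, and smooth in $1/t$ as $t\to\pm\infty$. A dot denotes $d/dt$. Our trial functions are
\begin{equation}
\zeta=\exp\int_0^zH\,n(t)\,dz,\qquad\eta=n(t)\,\zeta .
\end{equation}
Subtract $[a^3\zeta^2(n^2H+p)]'$ from the integrand of eqn.~(\ref{J}). Since $H'=\epsilon-H^2$, the terms containing $\epsilon$ cancel. We are left with
\begin{equation}
J=\Big[a^3\zeta^2(n^2H+p)\Big]_0^L-\int_0^La^3\zeta^2\,Q\,dz,\label{master}
\end{equation}
where
\begin{align}
Q={}&2n^2(n-2)H^2+(2n-3)pH+2\mu(n-1)\nonumber\\
&+(2n\dot nH+\dot p)\,t' .\label{Q}
\end{align}
Corners of $n$ and $p$ cause no difficulty. Almost everywhere on the set where $t$ takes a corner value one has $t'=0$, so either one-sided derivative may be used there.

Inserting eqn.~(\ref{riccati}) gives $Q=\alpha H^2-\beta H+\gamma$, with
\begin{align}
\alpha&=2n\,[\,n(n-2)-3t\dot n\,],\nonumber\\
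\beta&=(3-2n)p-2n\dot n\,(m_1^2+t^2)+3t\dot p,\label{abc}\\
\gamma&=2\mu(n-1)+(m_1^2+t^2)\,\dot p .\nonumber
\end{align}
The model enters these coefficients only through $m_1^2$, which we may fix by a choice of units. It is therefore enough to find one pair $n,p$ for which $Q\ge0$ at all real $t$ and $H$. That pair then serves for every background.

\section{Bound with a brane of non-negative tension}\label{main}
After a reflection $z\to L-z$ if necessary, the brane of non-negative tension is at $z=0$. Then $H(0)\ge0$ by eqn.~(\ref{junction}). We choose units with $m_1^2=3$ and take $\mu=3$.

For $t\ge1$ put $x=t^2/3$ and
\begin{equation}
n=\frac3{1+x},\qquad p=-\frac6t+\frac{16}{5t}\,\frac{(1-x)_+^3}{(1+x)^3},\label{outer}
\end{equation}
where $y_+=\max(y,0)$. In this range $\zeta$ is locally proportional to the graviton amplitude $(\psi'^2+m_1^2\psi^2)^{1/2}$. For $t\le1$ we use the five pieces of Table~\ref{pieces}, in which all decimals are exact. The pieces join continuously, with the values
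\begin{equation*}
\begin{array}{c|ccccccc}
t&-\infty&-3&-\frac32&-\frac12&\frac12&1&+\infty\\ \hline
n&2.1&2.2&2.3&2.4&2.4&2.25&0\\
-p&0&1.7&2.7&4&5.44&5.6&0
\end{array}
\end{equation*}

\begin{table*}
\caption{The functions $n$ and $p$ for $t\le1$, and the resulting coefficients (\ref{abc}) for $m_1^2=\mu=3$. Here $s=-3/t$, so that $t\,d/dt=-s\,d/ds$ and $(3+t^2)\,d/dt=(3+s^2)\,d/ds$. All entries are exact.}\label{pieces}
\begin{ruledtabular}
\begin{tabular}{llll}
Piece&Range&$n$, $p$&$\alpha$, $\beta$, $\gamma$\\ \hline
1&$0\le s\le1$&$n=2.1+0.1s$&$\alpha=0.882+2.226s+0.146s^2+0.002s^3$\\
&&$p=-2.04s+0.34s^2$&$\beta=-1.26+8.508s-2.46s^2-0.088s^3$\\
&&&$\gamma=0.48+2.64s-2.04s^2+0.68s^3$\\ \hline
2&$1\le s\le2$&$n=2.1+0.1s$&$\alpha=0.882+2.226s+0.146s^2+0.002s^3$\\
&&$p=-0.3-1.6s+0.2s^2$&$\beta=-0.9+6.72s-1.54s^2-0.06s^3$\\
&&&$\gamma=1.8+1.8s-1.6s^2+0.4s^3$\\ \hline
3&$-\frac32\le t\le-\frac12$&$n=2.45+0.1t$&$\alpha=5.40225+0.1715t+0.047t^2+0.002t^3$\\
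&&$p=-4.875-1.9t-0.3t^2$&$\beta=7.7925-1.175t-1.34t^2+0.04t^3$\\
&&&$\gamma=3-1.2t-1.9t^2-0.6t^3$\\ \hline
4&$-\frac12\le t\le\frac12$&$n=2.4$&$\alpha=4.608$\\
&&$p=-4.66-1.44t-0.24t^2$&$\beta=8.388-1.728t-1.008t^2$\\
&&&$\gamma=4.08-1.44t-1.44t^2-0.48t^3$\\ \hline
5&$\frac12\le t\le1$&$n=2.55-0.3t$&$\alpha=7.15275-0.9945t+0.477t^2-0.054t^3$\\
&&$p=-5.22-0.5t+0.12t^2$&$\beta=15.552-4.122t+1.698t^2-0.108t^3$\\
&&&$\gamma=7.8-1.08t-0.5t^2+0.24t^3$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{Bernstein coefficients $(\alpha_j,|\beta_j|,\gamma_j)$ of the cubics in Table~\ref{pieces}, with $\alpha_j$ and $\gamma_j$ rounded down and $|\beta_j|$ rounded up. Every entry satisfies $\beta_j^2<4\alpha_j\gamma_j$.}\label{bernstein}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Piece&$j=0$&$j=1$&$j=2$&$j=3$\\ \hline
1&(0.88, 1.26, 0.48)&(1.62, 1.58, 1.36)&(2.41, 3.60, 1.56)&(3.25, 4.70, 1.76)\\
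2&(3.25, 4.22, 2.40)&(4.09, 5.38, 2.33)&(4.98, 5.96, 2.13)&(5.93, 5.90, 2.20)\\
3&(5.24, 6.41, 2.55)&(5.25, 7.45, 2.70)&(5.28, 7.98, 3.11)&(5.32, 8.04, 3.20)\\
4&(4.60, 9.00, 4.50)&(4.60, 8.76, 4.38)&(4.60, 8.19, 4.02)&(4.60, 7.28, 2.94)\\
5&(6.76, 13.91, 7.16)&(6.67, 13.49, 6.93)&(6.61, 13.20, 6.68)&(6.58, 13.02, 6.46)
\end{tabular}
\end{ruledtabular}
\end{table*}

Consider first $t\ge1$. With only the term $-6/t$ in $p$, eqn.~(\ref{abc}) gives
\begin{equation*}
(\alpha,\,t\beta,\,\gamma)=\frac{6(1+4x)}{1+x}\left(\frac{3}{(1+x)^2},\ \frac{6}{1+x},\ \frac1x\right).
\end{equation*}
This makes $Q$ a multiple of $t'^2=9(1+x-Ht)^2$. By eqn.~(\ref{Q}), a further term $\delta$ in $p$ adds to $Q$ the amount
\begin{equation*}
(2n-3)H\delta+\dot\delta\,t'=\frac{3(1-x)\delta}t+\Big(\dot\delta-\frac{1-x}{1+x}\,\frac\delta t\Big)t' .
\end{equation*}
For the function $\delta$ in eqn.~(\ref{outer}), and with $v=(1-x)_+^2/(1+x)$, the total is
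\begin{align}
\tfrac32x(1+x)^3Q={}&(1+4x)\,t'^2-\tfrac{16}5(1+5x)\,v\,t'\nonumber\\
&+\tfrac{24}5(1+x)^2v^2 .
\end{align}
This quadratic form in $(t',v)$ is positive definite, because
\begin{align}
&15(1+4x)(1+x)^2-8(1+5x)^2\nonumber\\
&\quad=x(60x^2-72x+22)+(7x^2-12x+7)
\end{align}
and both quadratics on the right have negative discriminant. Hence $Q\ge0$ for $t\ge1$.

On each piece with $t\le1$, the coefficients $\alpha,\beta,\gamma$ are the cubics listed in Table~\ref{pieces}. A cubic $f(y)$ on $[y_0,y_1]$, with $h=y_1-y_0$ and $\tau=(y-y_0)/h$, has the Bernstein form
\begin{equation}
f=\sum_{j=0}^3\binom3j\tau^j(1-\tau)^{3-j}f_j ,
\end{equation}
where
\begin{align*}
f_0&=f(y_0),&f_1&=f(y_0)+\tfrac h3\,\partial_yf(y_0),\\
f_3&=f(y_1),&f_2&=f(y_1)-\tfrac h3\,\partial_yf(y_1).
\end{align*}
Thus $Q$ is a convex combination of the four quadratics $\alpha_jH^2-\beta_jH+\gamma_j$. Table~\ref{bernstein} shows that each of them is strictly positive for all real $H$. Hence $Q>0$ for $t<1$.

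The integral in eqn.~(\ref{master}) is therefore strictly positive. At $z=L$ we have $n=p=0$, while at $z=0$ we have $n=2.1$, $p=0$ and $\zeta=1$. It follows that
\begin{equation}
J<-(2.1)^2a^3(0)H(0)\le0 .
\end{equation}
The last step is the only place where the sign of the tension is used. By eqn.~(\ref{criterion}), \emph{every stabilised background of the action (\ref{action}) with a brane of non-negative tension satisfies}
\begin{equation}
\boxed{\,m_r<m_1\,}\label{result1}
\end{equation}

Eqn.~(\ref{result1}) contains the two-brane bound of \cite{DMQS} for the exponential superpotential. It also proves the inequality found there numerically for power-like superpotentials.

For the quartic model of \cite{DPS}, with $\kappa$ restored, the tensions are
\begin{equation*}
\lambda_{hid}=6k/\kappa^2-u\Phi_P^2,\qquad\lambda_{vis}=u\Phi_T^2-6k/\kappa^2,
\end{equation*}
where $\Phi_T$ is the field on the visible brane. Eqn.~(\ref{result1}) applies unless $u\Phi_T^2<6k/\kappa^2<u\Phi_P^2$. The stabilisation condition of \cite{DPS} is $\kappa^2\Phi_T^2=4(1+2k/u)$ with $u>0$. At that point $\kappa^2\Phi_P^2u/6k>4/3$, which is outside the range assumed for the mass formula of \cite{DPS}. Our bound does hold there, since $\lambda_{vis}=(2k+4u)/\kappa^2>0$.

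\section{Bound for arbitrary brane tensions}\label{general}
If the signs of the tensions are unknown, we need $n$ and $p$ to vanish at both ends. Choose units with $m_1^2=1/2$ and take $\mu=81/128$. With $Y=1/(1+t^2)$, set
\begin{equation}
n=3Y,\qquad p=-tY\Big(\frac{81}{64}+\frac{15}4Y\Big).
\end{equation}
The boundary term in eqn.~(\ref{master}) is now zero. Using $\dot Y=-2tY^2$ and $t^2Y=1-Y$ in eqn.~(\ref{abc}), we get
\begin{align}
\alpha&=18Y^2(4-3Y),\qquad\beta=\tfrac92\,tY^2(13-9Y),\nonumber\\
\gamma&=\tfrac3{128}\,Y(507-826Y+320Y^2).
\end{align}
For $0<Y\le1$ we have $\alpha>0$ and
\begin{equation}
4\alpha\gamma-\beta^2=\tfrac{27}{16}\,Y^4\big[11(1-Y)^2+Y^2\big]>0 .
\end{equation}
Hence $Q>0$ and $J<0$. By eqn.~(\ref{criterion}), \emph{every stabilised background of the action (\ref{action}) satisfies}
\begin{equation}
\boxed{\,m_r<\tfrac98\,m_1\,}\label{result2}
\end{equation}
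For these models the constant $4/3$ of eqn.~(\ref{fourthirds}) is thus lowered to $81/64$. The amplitude constraints of \cite{MV} have a solution at the value $4/3$. Eqn.~(\ref{result2}) shows that no model of the form (\ref{action}) can approach it.

\section{Sharpness of the bounds}\label{sharp}
To test the constants we need lower bounds on $m_r$. Take one scalar and stiff brane potentials. Any smooth $A(z)$ with $\epsilon=A''+A'^2>0$ solves some model \cite{DFGK}. Indeed $\Phi=\int\sqrt\epsilon\,dz$ is monotonic, eqn.~(\ref{bg1}) defines $V(\Phi)$, and eqn.~(\ref{bg2}) follows by differentiation. Eqn.~(\ref{junction}) fixes the values and slopes of the $\lambda_i$.

In terms of $g=a^2F$, eqns.~(\ref{constraint}) and (\ref{eqF}) reduce to the familiar problem \cite{CGK}
\begin{equation}
-\Big(\frac{g'}{a\epsilon}\Big)'+\frac{2g}a=m^2\frac g{a\epsilon},\qquad g'(0)=g'(L)=0 .\label{SL}
\end{equation}
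We use a standard argument of Barta type \cite{Barta}. Multiply by $g$ and integrate. For any Lipschitz function $w$, insert $g'^2/\epsilon\ge2wgg'-\epsilon w^2g^2$ and integrate by parts. This gives
\begin{equation*}
m^2\int_0^L\frac{g^2}{a\epsilon}\,dz\ge\Big[\frac{wg^2}a\Big]_0^L+\int_0^LD[w]\,\frac{g^2}{a\epsilon}\,dz,
\end{equation*}
where $D[w]=\epsilon(2-w'-Hw-\epsilon w^2)$. Therefore
\begin{equation}
D[w]\ge\mu,\ \ w(0)\le0\le w(L)\ \ \Longrightarrow\ \ m_r^2\ge\mu .\label{lower}
\end{equation}

\emph{A Planck brane of positive tension.} Let $L=\ell+2$ and $H(0)=1$. Let $\epsilon$ equal $1$ on $[0,\ell]$, rise smoothly to $3$ on $[\ell,\ell+1]$, and stay at $3$ afterwards. Then $H=1$ on $[0,\ell]$ and $H\ge1$ everywhere.

Take $w=-1/2$ up to $z=\ell+1$, and let $w$ rise linearly to zero at $z=L$. On the first part $D[w]\ge\epsilon(10-\epsilon)/4\ge9/4$. On the second part $D[w]\ge3(3/2+|w|-3w^2)\ge15/4$. Hence $m_r^2\ge9/4$.

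In eqn.~(\ref{chi}), the trial function $\chi=e^{-3z/2}\sin(\pi z/\ell)$, supported on $[0,\ell]$, gives $m_1^2\le9/4+\pi^2/\ell^2$. Thus
\begin{equation}
\Big(1+\frac{4\pi^2}{9\ell^2}\Big)^{-1}\le\frac{m_r^2}{m_1^2}<1 .
\end{equation}
So the constant in eqn.~(\ref{result1}) cannot be lowered. For $\ell=36$ the ratio $m_r/m_1$ already exceeds $0.998$. This background is a linear dilaton over most of its length, in agreement with the limit identified in \cite{DMQS}.

\emph{Two branes of negative tension.} Let $a=\operatorname{sech}^2z$, with the branes at $z=\pm\ell$, and write $T=\tanh z$. Then $H=2T$ and $\epsilon=2(1+T^2)$, and both tensions are negative.

The function $\operatorname{sech}^5z$ solves the differential equation (\ref{chi}) with $m^2=5$ and is normalisable on the whole line. Use $\operatorname{sech}^5z-\operatorname{sech}^5\ell$ as a trial function. The subtracted constant has squared norm $O(e^{-4\ell})$, so $\limsup_{\ell\to\infty}m_1^2\le5$.

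For the radion, let $w$ be the solution of $D[w]=6$ with $w(0)=0$, that is
\begin{equation}
w'=2-Hw-\epsilon w^2-6/\epsilon .\label{weq}
\end{equation}
It is odd in $z$. The function $w_0=-T(3+T^2)/[3(1+T^2)]$ also vanishes at $z=0$, and it satisfies
\begin{equation}
D[w_0]=6+\frac{2T^4(15-11T^2-2T^4)}{9(1+T^2)}\ge6 .
\end{equation}
By comparison, $w\ge w_0\ge-2/3$ for $z\ge0$. The right hand side of eqn.~(\ref{weq}) is bounded above, so $w$ exists for all $z$.

As $z\to\infty$, that right hand side tends to $\frac12-2w-4w^2$, uniformly for $-2/3\le w\le0$. On this range the limit is at least $1/18$. Hence $w(\ell)>0>w(-\ell)$ for all large $\ell$, and eqn.~(\ref{lower}) gives $m_r^2\ge6$. These models are stable, and
\begin{equation}
\liminf_{\ell\to\infty}\ \frac{m_r^2}{m_1^2}\ge\frac65 .\label{counter}
\end{equation}
So eqn.~(\ref{result1}) is false without the condition on the tension, and the constant $9/8$ in eqn.~(\ref{result2}) cannot be lowered below $\sqrt{6/5}$.

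\section{Soft wall backgrounds}\label{soft}
Finally we replace the visible brane by a singularity. Take one scalar with $\epsilon>0$ on $0\le z<L\le\infty$, and a stiff brane of non-negative tension at $z=0$. Assume that $A\to\infty$ and $\epsilon\to\infty$ as $z\to L$. This includes the exponential models of \cite{DMQS} whose singularity is at finite $z$. At the wall we impose the Friedrichs condition: $m_r^2$ and $m_1^2$ are the infima of the Rayleigh quotients of eqns.~(\ref{SL}) and (\ref{chi}) over functions that vanish near $L$.

Fix $\mu>m_1^2$. Let $g$ solve the differential equation (\ref{SL}) with $m^2=\mu$, $g(0)=1$ and $g'(0)=0$. Define
\begin{equation}
I_\ell[f]=\int_0^\ell\frac{dz}a\Big(\frac{f'^2-\mu f^2}\epsilon+2f^2\Big),
\end{equation}
so that $I_\ell[g]=(gg'/a\epsilon)|_{z=\ell}$. If $g$ has a zero, cutting it off there gives $m_r^2\le\mu$.

Otherwise, place a stiff brane at $z=\ell$. For all $\ell$ close to $L$, the first graviton of this two-brane model has squared mass below $\mu$. By eqn.~(\ref{result1}), so does its radion. The function $w=g'/\epsilon g$ has $D[w]=\mu$ and $w(0)=0$, so eqn.~(\ref{lower}) forces $g'(\ell)<0$.

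Thus $g$ eventually decreases to a limit $g_\infty\ge0$, and $I_\ell[g]<0$. Near $L$ the integrand of $I_\ell[g]$ is at least $g^2/a$. Hence $I_L[g]$ converges to a value $\le0$, and $\int g^2a^{-1}dz<\infty$. It remains to cut $g$ off near $L$ at negligible cost.

If $g_\infty=0$, use $(g-\delta)_+$ and let $\delta\to0$, by dominated convergence. If $g_\infty>0$, then $\int a^{-1}dz<\infty$. Since $\int H\,dz=\infty$, the Cauchy-Schwarz inequality gives $\int aH^2dz=\infty$. Now $a\epsilon=(aH)'+2aH^2$ and $H\ge0$, so $\int a\epsilon\,dz=\infty$. We may therefore replace $g$ beyond $\ell$ by $g(\ell)(1-\delta\int_\ell^za\epsilon\,dz)_+$. This adds at most $g(\ell)^2(\delta+2\int_\ell^La^{-1}dz)$ to $I_\ell[g]$, which tends to zero as $\delta\to0$ and $\ell\to L$.

In both cases the norms of the trial functions stay bounded away from zero, so $m_r^2\le\mu$. Letting $\mu\to m_1^2$, we obtain for every such soft wall
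\begin{equation}
m_r\le m_1 .
\end{equation}

\section*{Conclusion}
In a five dimensional model with a Planck brane of non-negative tension, no GW sector can make the radion heavier than the first KK graviton. With two branes the inequality is strict, holds for any number of scalars and any potentials, and has the optimal constant. The lightest massive state of the gravity-scalar system is then always a scalar, and it cannot decay into a KK graviton.

With two negative tension branes the order can be reversed, but $m_r/m_1$ stays below $9/8$. We have not found the exact supremum in this case. Eqns.~(\ref{result2}) and (\ref{counter}) place it between $1.095$ and $1.125$.

These are tree level results for the action (\ref{action}) with flat branes. Brane kinetic terms, higher curvature terms and further extra dimensions are not covered.

\end{document}
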